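\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\wsat}{wsat}

\title{A direct proof of the NP-hardness of weak saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tancer and Tyomkyn showed that it is NP-hard to decide whether an $n$-vertex
graph $F$ satisfies $\wsat(F,K_3)=n-1$. Their proof rests on the hardness of
shellability. We give a short, self-contained reduction from
3-satisfiability, which uses one kind of gadget and a parity argument.
\end{abstract}

\section{Introduction}

\paragraph{Weak saturation.}
Fix a host graph $F$ and a pattern graph $H$. Start from a spanning subgraph
$G$ of $F$ and add the remaining edges of $F$ one at a time, where an edge may
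be added only if it completes a new copy of $H$. If all of $F$ can be reached
in this way, then $G$ is \emph{weakly $H$-saturated in $F$}. The least number
of edges of such a graph $G$ is the \emph{weak saturation number} $\wsat(F,H)$.

The notion goes back to Bollob\'as~\cite{Bol}. Its value for two complete
graphs follows from the work of Lov\'asz~\cite{Lov}, Frankl~\cite{Fra} and
Kalai~\cite{Kal}. For general hosts, Tancer and Tyomkyn~\cite{TT} proved that
even the pattern $K_3$ leads to a hard problem, and Chen and Xie~\cite{CX}
built on this to treat $K_r$ and $K_{r,r}$ for all $r\ge3$. The purpose of this
note is to give an elementary proof of the result for $K_3$.

\begin{theorem}[Tancer and Tyomkyn~\cite{TT}]\label{t:main}
The problem of deciding whether a given $n$-vertex graph $F$ satisfies
$\wsat(F,K_3)=n-1$ is NP-hard.
\end{theorem}

Throughout, a \emph{triangle} is a copy of $K_3$. An edge that completes a
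triangle never joins two components, so every weakly $K_3$-saturated subgraph
of a connected graph is connected. Hence, for connected $F$, we have
$\wsat(F,K_3)=n-1$ exactly when some spanning tree is weakly $K_3$-saturated
in $F$.

\paragraph{Earlier reductions.}
The proof in~\cite{TT} starts from the $2$-dimensional complexes with which
Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite{GPPTW} proved that
shellability is NP-hard. These are assembled from variants of Bing's house. The
proof subdivides them twice, and then relates weak saturation to shellings in
one direction and to collapses in the other. Santamar\'ia-Galvis and
Woodroofe~\cite{SW} found a simpler reduction for shellability, based on
relative shellings of explicitly triangulated complexes. The argument below
needs none of these results or notions.

It does owe several ideas to earlier work. The overall plan is to choose one
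literal per variable and to release the other literals only after all clauses
have been satisfied. This is the plan of~\cite{GPPTW,SW}, and it comes from the
reductions for collapsibility in~\cite{MF,Tan}. Implications were encoded by
$2$-complexes in~\cite{BLPS}. Our gadget is a standard triangulation of a disc
glued along a closed walk, and running over an edge repeatedly to block a
collapse is familiar from the dunce hat~\cite{Zee}. Finally, our parity
argument starts from the mod~$2$ version of a fact observed by Cohen Antonir,
Peled, Shapira, Tyomkyn and Zhukovskii~\cite{CPSTZ}: a graph with a weakly
$K_3$-saturated spanning tree has a simply connected clique complex.

\paragraph{The reduction.}
The only result we assume is the NP-hardness of
\emph{3-satisfiability}~\cite{Kar}, that is, of deciding whether a 3-CNF
formula (a conjunction of clauses, each a disjunction of at most three
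literals) has a satisfying assignment.

\begin{theorem}\label{t:reduction}
From a 3-CNF formula $\phi$ one can construct in polynomial time a connected
graph $F_\phi$ for which the following are equivalent:
\begin{enumerate}[(i)]
\item $\phi$ has a satisfying assignment.
\item Some spanning tree of $F_\phi$ is weakly $K_3$-saturated in $F_\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
As $F_\phi$ is connected, (ii) says that $\wsat(F_\phi,K_3)=|V(F_\phi)|-1$. So
$\phi\mapsto F_\phi$ is a polynomial time reduction from 3-satisfiability.
\end{proof}

\section{The proof of Theorem~\ref{t:reduction}}

Let $\phi$ have $t\ge1$ variables and $m\ge1$ clauses. We build a graph $B$,
list rules of the form ``once $S$ is present, the cycle $C$ may be closed'',
and attach to $B$ one gadget for each rule.

\paragraph{The rules.}
The graph $B$ consists of $t+m$ cycles of length four, the \emph{petals}, which
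share a vertex $r$ and are otherwise disjoint. There is a petal $Q_x$ for each
variable $x$ and a petal $C_j$ for the $j$-th clause. The two paths in $Q_x$
from $r$ to the opposite vertex are called $P_x$ and $P_{\neg x}$. The
\emph{rules} are the following pairs $S\to C$:
\[
\begin{array}{rl}
P_\ell\to C_j & \text{for each $j$ and each literal $\ell$ of the $j$-th clause,}\\[2pt]
C_1\cup\dots\cup C_m\to Q_x & \text{for each variable $x$.}
\end{array}
\]

\paragraph{The gadget.}
For a rule $S\to C$, take a closed walk $w_0,w_1,\dots,w_k=w_0$ in $B$ that
uses \emph{each edge of $S$ twice, each edge of $C$ once}, and no other edge.
Namely, start at $r$, go along $P_\ell$ and back (for a rule of the first kind)
or twice around every $C_j$ (for the second kind), and then go once around $C$.

The \emph{gadget} of the rule is a wheel on new vertices, with rim
$a_0b_0a_1b_1\dots a_{k-1}b_{k-1}$ and a hub joined to the whole rim by
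\emph{spokes}, together with the \emph{cross edges}
\[
a_iw_i,\quad b_iw_i,\quad b_iw_{i+1}\qquad(0\le i<k);
\]
see Figure~\ref{f:gadget}. Indices are taken modulo $k$. Let $F_\phi$ be $B$
together with the gadgets of all rules. This graph is connected. It can be
built in polynomial time, as there are at most $3m+t$ rules and $k\le 8m+4$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\fill[black!10] (0,0) rectangle (9,1.2);
\draw[very thick] (-0.5,0)--(9.5,0);
\draw (-0.5,1.2)--(9.5,1.2);
\coordinate (h) at (4.5,3.2);
\foreach \i in {0,...,3}{
  \draw[black!45] (h)--(3*\i,1.2);
  \draw (3*\i,1.2)--(3*\i,0);
  \fill (3*\i,0) circle (2pt) node[below]{$w_{\i}$};
  \fill (3*\i,1.2) circle (2pt) node[below left]{$a_{\i}$};
}
\foreach \i in {0,...,2}{
  \draw[black!45] (h)--(3*\i+1.5,1.2);
  \draw (3*\i,0)--(3*\i+1.5,1.2)--(3*\i+3,0);
  \fill (3*\i+1.5,1.2) circle (2pt) node[below=4pt]{$b_{\i}$};
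}
\fill (h) circle (2pt) node[above]{hub};
\end{tikzpicture}
\caption{Part of a gadget, with the belt shaded. The walk (bold) is drawn
unrolled: some of the $w_i$ coincide in $B$, while the $a_i$ and $b_i$ are all
distinct.}
\label{f:gadget}
\end{figure}

The \emph{belt} of the rule is the cyclic sequence of the $3k$ triangles
\[
a_ib_iw_i,\quad b_iw_iw_{i+1},\quad b_ia_{i+1}w_{i+1}\qquad(i=0,\dots,k-1).
\]
Each of them has two cross edges, one shared with its predecessor and the other
with its successor. Its third edge, the \emph{base}, is a rim edge or a step of
the walk. Thus each edge of $C$ lies in exactly one triangle of the belt, each
edge of $S$ in exactly two, and the other edges of $B$ in none.

\emph{Every triangle of $F_\phi$ with a vertex in $B$ belongs to a belt.}
Indeed, $B$ is triangle-free and hubs have no neighbours in $B$, so such a
triangle has one or two rim vertices and its other vertices are in $B$. If it
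has one rim vertex, that vertex has two neighbours in $B$, so the triangle is
some $b_iw_iw_{i+1}$. If it has two, they are $a_i$ and one of $b_{i-1},b_i$ in
some gadget, and the third vertex is $w_i$, the only neighbour of $a_i$ in $B$.
In particular, each cross edge lies in exactly two triangles of $F_\phi$, and
these are consecutive in a belt.

\begin{proof}[Proof of (i) $\Rightarrow$ (ii)]
Fix a satisfying assignment. Delete from $B$ one edge of each $C_j$ and one
edge of $P_\ell$ for each false literal $\ell$. Every petal loses exactly one
edge, so a spanning tree of $B$ remains. Adding from each gadget all spokes and
the cross edge $a_0w_0$ gives a spanning tree of $F_\phi$. We start the process
from this tree.

Suppose that $S\to C$ is a rule and that, at some stage, all of $S$ is present.
Then we can \emph{apply} the rule, that is, add all missing edges of its gadget
and of $C$, as follows. First add the rim edges, each of which forms a triangle
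with two spokes. At most one edge of $C$ is missing, so now at most one
triangle of the belt lacks its base. In every other triangle of the belt,
either cross edge allows us to add the other one. Going around the belt from
$a_0w_0$ in both directions, we therefore obtain all cross edges. The missing
edge of $C$, if there is one, now completes a triangle of the belt and is added
as well.

For each $j$, choose a true literal $\ell$ of the $j$-th clause and apply
$P_\ell\to C_j$. This completes $C_1\cup\dots\cup C_m$, so we can next apply
the rules that complete the petals $Q_x$. Now all of $B$ is present, and
applying the remaining rules yields $F_\phi$.
\end{proof}

\begin{proof}[Proof of (ii) $\Rightarrow$ (i)]
Let $G_0\subset G_1\subset\dots\subset G_N=F_\phi$, where $G_0$ is a spanning
tree and each $G_s$ with $s\ge1$ arises from $G_{s-1}$ by adding an edge $e_s$
that lies in a triangle $\Delta_s$ of $G_s$. We add edge sets modulo $2$, and
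call an edge set \emph{even} if all its degrees are even.

Every even set $E$ in $G_s$ is a sum of triangles of $G_s$. This follows by
induction: the only even set in the tree $G_0$ is empty, and for $s\ge1$ one of
$E$ and $E+\Delta_s$ avoids $e_s$, so it is an even set in $G_{s-1}$. We use
this to show that a petal can be closed only in accordance with the rules:
\begin{equation}\label{e:rule}
\text{if $G_s$ contains a petal $C$, then $G_s$ contains $S$ for some rule $S\to C$.}
\tag{$*$}
\end{equation}
Write $C$ as the sum of a set $\mathcal T$ of triangles of $G_s$. A cross edge
is not in $C$, so $\mathcal T$ contains both or neither of the two triangles on
it. Hence each belt is either contained in $\mathcal T$ or disjoint from it.
Now fix an edge $e$ of $C$. It lies in an odd number of members of
$\mathcal T$, and all of these belong to belts. The belt of a rule $S'\to C'$
with $C'\ne C$ has zero or two triangles containing $e$. So $\mathcal T$
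contains the belt of some rule $S\to C$. This belt covers every edge of $S$,
which proves~\eqref{e:rule}.

Consider the last graph $G_s$ that contains none of the petals $Q_x$. It exists
because $G_0$ is a tree, and $s<N$. The edge $e_{s+1}$ completes some $Q_x$, so
by~\eqref{e:rule} the graph $G_{s+1}$ contains $C_1,\dots,C_m$. Since
$e_{s+1}$ lies in $Q_x$, these petals are already contained in $G_s$.
By~\eqref{e:rule} again, every clause has a literal $\ell$ with
$P_\ell\subseteq G_s$. On the other hand, by the choice of $s$, there is no
variable $x$ for which $G_s$ contains both $P_x$ and $P_{\neg x}$. So some
assignment makes all literals $\ell$ with $P_\ell\subseteq G_s$ true, and this
assignment satisfies $\phi$.
\end{proof}

\end{document}
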